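\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\HD}{\mathrm{HDPA}}
\newcommand{\DPA}{\mathrm{DPA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\TIME}{\mathrm{TIME}}
\newcommand{\SPACE}{\mathrm{SPACE}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\out}{\mathtt{out}}

\title{The Resolver Hierarchy of History-deterministic Parikh Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Parikh automaton is history-deterministic if a resolver can build its accepting runs letter by letter. Erlich et al.\ placed these automata strictly between the deterministic and the nondeterministic ones, and asked whether a deterministic Parikh automaton can always serve as the resolver.

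We refine their separation into an infinite hierarchy: more time, more space, or a stronger computably enumerable oracle for the resolver yields more \emph{languages}. An oracle suffices for all history-deterministic Parikh languages if and only if it computes a completion of Peano arithmetic. In particular, the answer to their question is negative, even if the automaton may be replaced by any equivalent one. Finally, we show that the answer is positive for automata of dimension one or of bounded ambiguity, and negative for an automaton of dimension two and linear ambiguity.
\end{abstract}

\section{Introduction}

A deterministic automaton is both a description of a language and an algorithm that processes its input as it arrives. A nondeterministic automaton may be the better description, but its choices can depend on letters that have not been read yet. History-determinism~\cite{Col09,HP06} excludes this dependence: there has to be a \emph{resolver}, a function that selects each transition based on the letters read so far and obtains an accepting run whenever there is one.

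The definition says nothing about the cost of evaluating a resolver, and this cost depends on the model. Finite memory suffices for finite automata~\cite{BKKS13}. Prakash and Thejaswini showed that history-deterministic one-counter nets have eventually periodic resolvers~\cite{PT23}. For vector addition systems, Bose, Purser, and Totzke observed that comparing counters to thresholds is not enough~\cite{BPT23}, and history-deterministic pushdown automata need not have pushdown resolvers~\cite{GJLZ24,LZ22}. A lower bound for one automaton leaves open whether its language has another automaton with a simple resolver. Here, we prove lower bounds that apply to all automata for a language.

We consider Parikh automata (PA), due to Klaedtke and Rueß~\cite{KR03}. They add up vectors along a run and accept if the sum belongs to a semilinear set. Erlich, Grobler, Guha, Jecker, Lehtinen, and Zimmermann~\cite{EGGJLZ} introduced their history-deterministic variant (HDPA). Their main theorem separates it from both deterministic Parikh automata (DPA) and unrestricted ones:
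\[
\DPA \subsetneq \HD \subsetneq \PA .
\]
They point out that all HDPA in their examples have resolvers implemented by DPA, and ask whether this is always the case (see also~\cite{PT23}). They prove that it is, provided that the winning region of an associated one-token game is semilinear, and leave open whether this hypothesis always holds.

\subsection*{Our contributions}

Let $\HD[\mathcal C]$ be the class of languages accepted by some HDPA with a resolver in $\mathcal C$. Our main result refines the theorem of Erlich et al.\ to
\[
\DPA \subsetneq \HD[\DPA] \subsetneq \HD[\mathrm{P}] \subsetneq \HD[\mathrm{EXP}] \subsetneq \HD[\text{computable}] \subsetneq \HD \subsetneq \PA .
\]
Below the computable level, we prove time and space hierarchy theorems with essentially the gaps known for Turing machines. Above it, we obtain exact characterizations. The resolvers computable from an oracle~$Y$ yield all of HDPA if and only if $Y$ computes a complete consistent extension of Peano arithmetic. For computably enumerable oracles, inclusion between the classes coincides with Turing reducibility. All separations are witnessed in dimension at most three, and the lower bounds hold against automata of every dimension.

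Secondly, we show that the gap to determinism is as large as the input itself. A DPA stores $O(\log n)$ bits on inputs of length~$n$, but some HDPA language requires $n-O(1)$ bits on every deterministic machine with one-way input.

Finally, we return to the question as posed, with the automaton fixed. Every HDPA of dimension one or of bounded ambiguity has a DPA-implementable resolver. In contrast, some HDPA of dimension two and linear ambiguity has no computable resolver, so the winning region of its one-token game is not semilinear. We also determine which sets of Turing degrees arise from the resolvers of an HDPA.

Our proofs build on several known ideas. The use of history-determinism to catch errors in computations comes from~\cite[Theorem~6]{EGGJLZ}, the encoding of counters by prime powers from Minsky~\cite{Min67}, and the relocation of cycles in a run from the pumping lemmas in~\cite{CFM12,EGGJLZ}.

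\section{Definitions}

The $i$-th letter of a word~$x$ is $x_i$, counting from one. For a language~$L$ and a word~$u$, let $u^{-1}L=\{w \mid uw\in L\}$.

\subsection{Semilinear Sets}

A subset of $\nats^d$ is semilinear if and only if it is definable in Presburger arithmetic, or equivalently by a Boolean combination of linear inequalities and congruences~\cite{GS66}. We use Parikh's theorem~\cite{Par66} in the following form: in a finite graph whose edges carry vectors from $\nats^d$, the sums along the paths between two given vertices form a semilinear set.

\subsection{Parikh Automata}

A PA of dimension~$d$ is a pair~$(\aut,C)$, where $\aut=(Q,\Sigma\times D,q_I,\Delta,F)$ is a finite automaton, $D\subseteq\nats^d$ is finite, and $C\subseteq\nats^d$ is semilinear. A configuration is a pair~$\kappa=(q,\vec v)\in Q\times\nats^d$. It is accepting if $q\in F$ and $\vec v\in C$. An $a$-transition~$\delta=(q,(a,\vec u),q')$ leads from $\kappa$ to $\kappa\delta=(q',\vec v+\vec u)$. A run is a sequence of consecutive transitions, starting in $(q_I,\vec 0)$ unless stated otherwise. It is accepting if it ends in an accepting configuration. We write $L(\kappa)$ for the set of words over $\Sigma$ with an accepting run from $\kappa$, and $L(\aut,C)=L((q_I,\vec 0))$.

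A PA is deterministic (complete) if every state has at most one (at least one) outgoing $a$-transition for every $a\in\Sigma$. It has bounded (linear) ambiguity if words of length~$n$ have $O(1)$ (respectively $O(n)$) accepting runs.

It is convenient to let the semilinear set depend on the last state. In our constructions, this costs no additional dimension.

\begin{lemma}\label{lem:states}
Assume that $q_I$ has no incoming transitions and that the transitions with vector~$\vec 0$ form no cycles other than self-loops. Let $C_q\subseteq\nats^d$ be semilinear for every $q\in Q$. By changing the vectors, one obtains a PA of dimension~$d$ with $F=Q$ in which a run is accepting if and only if the original run ends in some $(q,\vec v)$ with $\vec v\in C_q$.
\end{lemma}

\begin{proof}
Name the states $0,\dots,K-1$ so that $q_I=0$ and no transition with vector~$\vec 0$ decreases the state. On a transition from $q$ to $q'$, replace $(u_1,\dots,u_d)$ by $(K\sum_j u_j+q'-q,u_2,\dots,u_d)\in\nats^d$. A run that ended in $(q,\vec v)$ now has the sum $(K\sum_j v_j+q,v_2,\dots,v_d)$, from which $q$ and $\vec v$ are Presburger definable.
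\end{proof}

\subsection{Computability}

Let $\varphi_e$ be the $e$-th partial computable function, $\langle\cdot\rangle$ a standard coding of tuples, $\leq_T$ Turing reducibility, and $\emptyset'$ the halting problem. We abbreviate ``computably enumerable'' by c.e. We call $Y\subseteq\nats$ \emph{Peano-complete} if it computes a complete consistent extension of Peano arithmetic.\footnote{The usual expression is ``of PA degree'', which clashes with the abbreviation for Parikh automata.} A total function~$g$ is \emph{diagonally noncomputable} if $g(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ is defined. The following facts are classical, see~\cite{Joc89,JS72,Soa16}.

\begin{proposition}\label{prop:peano}
The following are equivalent for $Y\subseteq\nats$:
\begin{enumerate}
\item $Y$ is Peano-complete.
\item $Y$ computes an infinite path through every infinite computable tree over a finite alphabet.
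\item $Y$ computes a diagonally noncomputable function with finite range.
\end{enumerate}
A c.e.\ set~$Y$ is Peano-complete if and only if $\emptyset'\leq_T Y$.
\end{proposition}

\section{History-determinism with Restricted Resolvers}

Given $r\colon\Sigma^+\to\Delta$, let $r^*(\varepsilon)=\varepsilon$ and $r^*(wa)=r^*(w)\,r(wa)$. The function~$r$ is a \emph{resolver} for $(\aut,C)$ if $r^*(w)$ is an accepting run on $w$ for every $w\in L(\aut,C)$. An HDPA is a PA that has a resolver.

For the next notion, we follow~\cite{EGGJLZ} and complete the automaton by a rejecting sink. Let $\theta$ map each run~$\rho$ and letter~$a$ to an $a$-transition extending $\rho$, and assume that each set $\{\rho\mid \theta(\rho,a)=\delta\}\subseteq\Delta^*$ is accepted by a DPA. A resolver satisfying $r(wa)=\theta(r^*(w),a)$ for such a $\theta$ is \emph{DPA-implementable}.

We also write DPA, HDPA, and PA for the corresponding classes of languages. The classes
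\[
\HD[\DPA],\qquad \HD[\TIME(t)],\qquad \HD[\SPACE(s)],\qquad \HD[Y]
\]
contain the languages of those HDPA that have a resolver which is, respectively, DPA-implementable, computable in time~$O(t)$, computable in work space~$O(s)$, or computable with oracle~$Y\subseteq\nats$. Time and space refer to deterministic multitape Turing machines mapping $w$ to $r(w)$. The classes $\HD[\mathrm P]$ and $\HD[\mathrm{EXP}]$ are defined in the same way, and $\HD[\emptyset]$ is the class given by computable resolvers.

\begin{lemma}\label{lem:upper}\hfill
\begin{enumerate}
\item Every DPA-implementable resolver is computable in linear time, and also in logarithmic space.
\item If $Y$ is Peano-complete, then every HDPA has a $Y$-computable resolver.
\end{enumerate}
\end{lemma}

\begin{proof}
1.) Construct $r^*(w)$ from left to right and feed it to the finitely many DPA. Their acceptance depends on their states and on the signs and residues of finitely many affine functions of their counters. Each such function changes by a bounded amount per letter. Storing each of them in unary on its own tape gives linear time, and storing them in binary gives logarithmic space.

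2.) Enumerate $\Sigma^+$ by increasing length, so that functions $\Sigma^+\to\Delta$ become infinite sequences over $\Delta$. Consider the finite sequences that satisfy the requirement on a resolver for all words on which they are defined. They form a computable tree, as $L(\aut,C)$ is decidable. Its infinite paths are the resolvers, so Proposition~\ref{prop:peano} applies.
\end{proof}

\section{Checking Computations in Dimension Two}\label{sec:monitor}

In this section, we show how to follow an arbitrary computation with two counters that never decrease.

A \emph{program} is a nondeterministic counter machine. It has counters $1,\dots,k$, finitely many locations including an initial one~$\ell_0$, and finitely many instructions. An instruction~$\tau$ leads from a location~$\ell$ to a location~$\ell'$ and increments some counter~$j$, decrements it, or tests it for zero. A decrement is enabled only if the counter is positive, and a test only if it is zero. Programs can simulate Turing machines~\cite{Min67}.

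Let $\pi_1=2,\pi_2,\dots,\pi_{k+1}$ be the first $k+1$ primes. A number~$N\geq1$ represents the valuation in which counter~$j$ holds the exponent of $\pi_j$ in $N$. We write $\nu(N)$ for the exponent of $2$. Let $\alpha_\tau$ be $\pi_j$ for an increment of counter~$j$, $\pi_{k+1}/\pi_j$ for a decrement, and $\pi_{k+1}$ for a test. Whether $\tau$ is enabled at $N$ depends only on $N \bmod \pi_j$. If it is, then $\alpha_\tau N$ is an integer greater than $N$ that represents the next valuation.

Let $\Gamma$ consist of the instructions and two further letters $\la,\lb$. The \emph{monitor} of the program is a deterministic automaton over $\Gamma$ with counters~$(y_1,y_2)$. Its states are the locations and two states $\tau',\tau''$ for each instruction~$\tau$. For $\tau$ leading from $\ell$ to $\ell'$, it has the following transitions, whose guards are Presburger conditions on the counters before the update.

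\begin{center}
\begin{tabular}{ccccc}
\toprule
from & letter & guard & vector & to\\
\midrule
$\ell$ & $\tau$ & $\tau$ is enabled at $y_1$ & $(0,0)$ & $\tau'$\\
$\tau'$ & $\la$ & $y_2+1<\alpha_\tau y_1$ & $(0,1)$ & $\tau'$\\
$\tau'$ & $\lb$ & $y_2+1=\alpha_\tau y_1$ & $(0,1)$ & $\tau''$\\
$\tau''$ & $\la$ & $y_1+1<y_2$ & $(1,0)$ & $\tau''$\\
$\tau''$ & $\lb$ & $y_1+1=y_2$ & $(1,0)$ & $\ell'$\\
\bottomrule
\end{tabular}
\end{center}

A state and a letter without a transition have the guard \emph{false}. A word is \emph{$N$-legal} if the monitor, started in $\ell_0$ with counters~$(N,N)$, reads it without violating a guard.

Consider a location with counters~$(M,M)$. The monitor can only read an enabled instruction~$\tau$. The guards then force the continuation $\la^{m-1}\lb\,\la^{m-1}\lb$ with $m=(\alpha_\tau-1)M$, which leads to the target of $\tau$ with counters $(\alpha_\tau M,\alpha_\tau M)$. The \emph{code} of a computation starting from $N$ is the concatenation of these words $\tau\la^{m-1}\lb\,\la^{m-1}\lb$. By induction, the $N$-legal words are exactly the prefixes of codes, and an $N$-legal word leads to a location~$\ell$ if and only if it is the code of a computation ending in $\ell$.

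A PA cannot evaluate guards during a run. To build a \emph{copy of the monitor} into a PA, we drop the guards and add an \emph{error state} for every state~$\mu$ of the monitor and every $\gamma\in\Gamma$. It is entered from $\mu$ by reading $\gamma$ and has a self-loop for every letter of $\Gamma$, all with vector~$\vec 0$. Its semilinear set, in the sense of Lemma~\ref{lem:states}, says that $(y_1,y_2)$ violates the guard of $\mu$ and $\gamma$.

\begin{lemma}\label{lem:error}
Start a copy of the monitor in $\ell_0$ with counters~$(N,N)$. A word~$z\in\Gamma^*$ has at most $|z|+1$ runs. If $z$ is $N$-legal, then no run ending in an error state is accepting. Otherwise, the run that enters an error state at the first violated guard is accepting.
\end{lemma}

\begin{proof}
A run is determined by the position, if any, at which it enters an error state. Up to that position it follows the monitor, and afterwards its counters do not change.
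\end{proof}

\section{Expressiveness}

In this section, we prove the hierarchy. The idea is that an HDPA reading a bit string can prepare for questions about only boundedly many positions, and that its resolver reveals which ones these are.

Let $L$ be accepted by an HDPA with $p$ states and resolver~$r$, and let $u$ be a word with $u\{0,1\}^*\subseteq L$. A position~$i\geq1$ is \emph{tested after $u$} if there is a word~$z$ such that
\[
uxz\in L \iff x_i=1 \qquad\text{for all $x\in\{0,1\}^*$ with $|x|\geq i$.}
\]
Let $x^{(i)}\in\{0,1\}^{i+p}$ have its ones exactly at the positions congruent to $i$ modulo $p+1$. For $0\leq j\leq i+p$, let $q_j$ be the state of the run $r^*(ux^{(i)})$ after $u$ and $j$ further letters. We call $i$ \emph{critical after $u$} if
\[
\{q_i,\dots,q_{i+p}\}\not\subseteq\{q_0,\dots,q_{i-1}\}.
\]

\begin{lemma}\label{lem:shift}
Fewer than $p^2$ positions are critical after $u$, and every position tested after $u$ is critical after $u$.
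\end{lemma}

\begin{proof}
For the positions~$i$ in one residue class modulo $p+1$, the words~$x^{(i)}$ are prefixes of one infinite word. Hence, the resolver yields a single sequence $q_0q_1\cdots$ for all of them. The intervals~$[i,i+p]$ are disjoint and do not contain $0$. If $i$ is critical, then its interval contains the first occurrence of some state. So each class has at most $p-1$ critical positions, which gives at most $p^2-1$ in total.

Now assume that $i$ is tested, with witness~$z$, but not critical. Let $x=x^{(i)}$. As $x_i=1$, the run $r^*(uxz)$ is accepting. There are $i\leq j<j'\leq i+p$ with $q_j=q_{j'}$. The cycle between them reads $0^h$, where $1\leq h=j'-j\leq p$. As $i$ is not critical, we have $q_j=q_m$ for some $m<i$. Remove the cycle and insert it at $q_m$. This changes neither the last state nor the sum of the vectors, so we obtain an accepting run on $ux'z$ for
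\[
x'=x_1\cdots x_m\;0^h\;x_{m+1}\cdots x_j\;x_{j'+1}\cdots x_{i+p}.
\]
If $i\leq m+h$, then $x'_i$ is one of the inserted zeros. Otherwise $x'_i=x_{i-h}$, which is zero because $1\leq h\leq p$. Both cases contradict the choice of $z$.
\end{proof}

Like the pumping lemma for HDPA~\cite[Lemma~1]{EGGJLZ}, the proof moves a cycle within the run of a resolver. What we gain is an explicit set of bounded size that contains all tested positions and can be decided with the help of $r$, without knowing any of the witnesses~$z$.

Next, we construct languages whose tested positions we control. For $R\subseteq\nats\times\nats_{\geq1}$, let $R(n)=\{i\mid (n,i)\in R\}$. We say that $R$ has \emph{width}~$k$ if $|R(n)|\leq k$ for all $n$. A \emph{cover} of $R$ is a superset of $R$ that has width~$k$ for some $k\geq1$.

Let $R$ be c.e. Fix a program that clears all counters but the first, which holds some $n$. It then guesses a number~$i$ by executing a distinguished increment instruction~$\out$ exactly $i$ times. Finally, it semi-decides $(n,i)\in R$ and, in case of success, enters a location $\ell_h\neq\ell_0$ without outgoing instructions. An \emph{$N$-certificate for $i$} is the code of a computation that starts from $N$, executes $\out$ exactly $i$ times, and ends in $\ell_h$. It exists if and only if $i\in R(\nu(N))$. We define
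\[
L_R=\left\{\lc^N x z \;\middle|\;
\begin{array}{l}
N\geq1,\ x\in\{0,1\}^*,\ z\in\Gamma^*,\text{ and}\\
\text{if $z$ is an $N$-certificate for some $i$, then $|x|\geq i$ and $x_i=1$}
\end{array}\right\},
\]
where $\lc,0,1\notin\Gamma$. Note that $\lc^N\{0,1\}^*\subseteq L_R$ and that every $i\in R(\nu(N))$ is tested after $\lc^N$.

\begin{lemma}\label{lem:lookup}
The language~$L_R$ is accepted by a PA $(\aut_R,C_R)$ of dimension three with the following properties.
\begin{enumerate}
\item If $S$ is a cover of $R$ of width~$k$, then the product of $k$ copies of $(\aut_R,C_R)$, which accepts if some component does, has an $S$-computable resolver. In particular, $(\aut_R,C_R)$ is an HDPA if $R$ has width one.
\item If $R$ is the graph of a total function~$\psi$, then $(\aut_R,C_R)$ has a resolver that can be computed on $w$ with at most one evaluation of $\psi$, at some $n$ with $2^n\leq|w|$, and with linear additional time or logarithmic additional space.
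\end{enumerate}
\end{lemma}

\begin{proof}
The automaton may \emph{mark} one position of $x$ that carries a one, and stores this position in its third counter. It has states $q_I,q_{\lc},q_{\mathrm u},q_{\mathrm m}$ and two copies $M_{\mathrm u},M_{\mathrm m}$ of the monitor, where the subscripts stand for unmarked and marked. The transitions are as follows.
\begin{itemize}
\item From $q_I$ and $q_\lc$, the letter~$\lc$ leads to $q_\lc$ with vector~$(1,1,1)$.
\item From $q_\lc$ and $q_{\mathrm u}$, both $0$ and $1$ lead to $q_{\mathrm u}$, and $1$ also leads to $q_{\mathrm m}$, all with vector~$(0,0,1)$. The state $q_{\mathrm m}$ has self-loops for $0$ and $1$ with vector~$\vec 0$.
\item The states $q_\lc$ and $q_{\mathrm u}$ additionally have the outgoing transitions of $\ell_0$ in $M_{\mathrm u}$, and $q_{\mathrm m}$ has those of $\ell_0$ in $M_{\mathrm m}$.
\item In both copies, the third entry of a vector equals its first entry. The only exception is the monitor's $\lb$-transition from $\out''$, which has vector~$(1,0,0)$.
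\end{itemize}
The semilinear set is empty for $q_I$ and for $\ell_h$ in $M_{\mathrm u}$. For $\ell_h$ in $M_{\mathrm m}$, it is given by $y_3=y_1$. For all other states except the error states, it is $\nats^3$. Apart from self-loops, transitions with vector~$\vec 0$ lead to an error state or to a state~$\tau'$, and those leaving $\tau'$ lead to an error state. So Lemma~\ref{lem:states} applies.

Only words $\lc^Nxz$ of the form above can be accepted, and every run starts reading $z$ with $y_1=y_2=N$. If $z$ is not $N$-legal, then the word is accepted by Lemma~\ref{lem:error}, whatever has been marked. If $z$ is $N$-legal but not a certificate, then it is accepted by following the monitor, again whatever has been marked. Finally, let $z$ be an $N$-certificate for $i$. An accepting run cannot use an error state, so it has to mark some position~$j$ and end in $\ell_h$. Such a run ends with $y_3-y_1=j-i$, and so it is accepting if and only if $j=i$. Thus, the automaton accepts $L_R$.

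For the first property, the product is a PA for $L_R$, as all states are in $F$ and semilinear sets are closed under products and unions. Its $j$-th component marks the $j$-th position~$i$ with $i\in S(\nu(N))$ and $x_i=1$, if there is one. All components then follow the monitor and enter an error state at the first violated guard. If the input is in $L_R$ and $z$ is a certificate for $i$, then $i\in R(\nu(N))\subseteq S(\nu(N))$ and $x_i=1$, so some component has marked $i$. Hence, this is a resolver.

For the second property, take $S=R$. The resolver computes $n=\nu(N)$ and $\psi(n)$, counts positions, and evaluates the guards as in the proof of Lemma~\ref{lem:upper}.
\end{proof}

The two lemmas together determine exactly which oracles suffice for $L_R$.

\begin{theorem}\label{thm:cover}
Let $R$ be c.e.\ and $Y\subseteq\nats$. Then $L_R\in\HD[Y]$ if and only if $R$ has a $Y$-computable cover.
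\end{theorem}

\begin{proof}
A cover yields a resolver by Lemma~\ref{lem:lookup}. Conversely, take any HDPA for $L_R$ with a $Y$-computable resolver. The set $\{(n,i)\mid i\text{ is critical after }\lc^{2^n}\}$ is $Y$-computable, and it is a cover of $R$ by Lemma~\ref{lem:shift}.
\end{proof}

\subsection{Resolvers with Oracles}

We first describe the hierarchy above $\HD[\emptyset]$. The argument is related to the proof of Arslanov's completeness criterion (see~\cite{Soa16}).

\begin{theorem}\label{thm:oracle}
For every c.e.\ set~$X$, there is an HDPA of dimension three whose language~$L$ satisfies, for all $Y\subseteq\nats$,
\[
L\in\HD[Y]\iff X\leq_T Y\text{ or $Y$ is Peano-complete.}
\]
Consequently:
\begin{enumerate}
\item $\HD[Y]=\HD$ if and only if $Y$ is Peano-complete.
\item For c.e.\ $X$ and arbitrary $Y$, we have $\HD[X]\subseteq\HD[Y]$ if and only if $X\leq_T Y$ or $Y$ is Peano-complete.
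\item For c.e.\ $X$ and $Y$, we have $\HD[X]\subseteq\HD[Y]$ if and only if $X\leq_T Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a machine that halts exactly on $X$, and let $s_m$ be its running time on $m\in X$. Define
\[
R=\{(\langle m,e\rangle,i)\mid m\in X,\ i\geq1,\text{ and $\varphi_e(e)$ outputs $i$ within $s_m$ steps}\}.
\]
This relation is c.e., $X$-computable, and has width one. So $L=L_R$ is accepted by an HDPA of dimension three with an $X$-computable resolver. Together with Lemma~\ref{lem:upper}, this gives the implication from right to left.

Now let $L\in\HD[Y]$ and assume that $Y$ is not Peano-complete. By Theorem~\ref{thm:cover}, $R$ has a $Y$-computable cover~$S$, say of width~$k$. The functions
\[
g_m(e)=\min\bigl(\{1,\dots,k+1\}\setminus S(\langle m,e\rangle)\bigr)
\]
are $Y$-computable uniformly in $m$ and have finite range. By Proposition~\ref{prop:peano}, none of them is diagonally noncomputable. So, given $m$, a search with oracle~$Y$ finds $e$ and $s$ such that $\varphi_e(e)$ outputs $g_m(e)$ within $s$ steps. If $m\in X$ and $s_m\geq s$, then $g_m(e)\in R(\langle m,e\rangle)\subseteq S(\langle m,e\rangle)$, which is impossible. Hence, $m\in X$ if and only if the machine for $X$ halts on $m$ in fewer than $s$ steps. This shows $X\leq_T Y$.

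Item~2 follows from this equivalence and Lemma~\ref{lem:upper}. For Item~1, take $X=\emptyset'$ and note that every set computing $\emptyset'$ is Peano-complete. For Item~3, recall that a Peano-complete c.e.\ set computes $\emptyset'$, and therefore $X$.
\end{proof}

Thus, the whole partial order of c.e.\ Turing degrees embeds into the classes between $\HD[\emptyset]$ and HDPA, with its least and greatest elements mapped to these two classes.

\subsection{Resolvers with Bounded Time and Space}

Next, we consider computable resolvers. We combine Lemma~\ref{lem:shift} with the usual clocked diagonalization, using the fact that a universal machine simulates $t$ steps of any fixed machine in $O(t\log t)$ steps~\cite{HS66}.

\begin{theorem}\label{thm:time}
Let $t,t',s,s'$ be nondecreasing functions with $t(n)\geq n$ and $s(n)\geq\log n$.
\begin{enumerate}
\item If $t'$ is time-constructible and $t(n+c)\log t(n+c)=o(t'(n))$ for every constant~$c$, then\\ $\HD[\TIME(t)]\subsetneq\HD[\TIME(t')]$.
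\item If $s'$ is space-constructible and $s(n+c)=o(s'(n))$ for every constant~$c$, then\\ $\HD[\SPACE(s)]\subsetneq\HD[\SPACE(s')]$.
\end{enumerate}
Both separations are witnessed by HDPA of dimension three.
\end{theorem}

\begin{proof}
The inclusions are clear, so we prove strictness.

1.) We define a total function~$\psi$. On $n=\langle e,p,j\rangle$, let $N=2^n$ and run the $e$-th Turing machine on all words $\lc^Nx$ with $x\in\{0,1\}^*$ and $|x|\leq p^2+p$. Interpret its outputs as the states reached by a resolver of an automaton with state set $\{1,\dots,p\}$. These outputs determine which positions $i\leq p^2$ are critical after $\lc^N$, and $\psi(n)$ is the least one that is not. If this procedure fails or takes more than $t'(N)$ steps, then $\psi(n)=1$.

Let $R$ be the graph of $\psi$. As $\psi(n)$ is computable in time $O(t'(2^n))$, Lemma~\ref{lem:lookup} gives $L_R\in\HD[\TIME(t')]$.

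Assume that $L_R$ is accepted by an HDPA with states $\{1,\dots,p\}$ and a resolver~$r$ computable in time~$O(t)$. Let the $e$-th machine compute the target state of $r(w)$ in time~$O(t)$, and let $c=p^2+p$. On $n=\langle e,p,j\rangle$, the procedure needs $O(t(N+c)\log t(N+c))$ steps, with a constant that does not depend on $j$. So it finishes in time for large $j$. By the first part of Lemma~\ref{lem:shift}, it finds a position that is not critical after $\lc^N$. But this position~$\psi(n)$ is tested after $\lc^N$, contradicting the second part.

2.) Use the same procedure, but abort it if it uses more than $s'(N)$ cells or more than $2^{s'(N)}$ steps. The inputs $\lc^Nx$ are not written down; only $N$, $x$, and a head position are stored. Then $\psi(n)$ is computable in space $O(s'(2^n))$, so $L_R\in\HD[\SPACE(s')]$. For a resolver computable in space~$O(s)$, the procedure needs $O(s(N+c))$ cells and $2^{O(s(N+c))}$ steps. It is therefore not aborted for large $j$, and we obtain the same contradiction.
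\end{proof}

We can now assemble the chain announced in the introduction.

\begin{theorem}\label{thm:main}
We have
\begin{multline*}
\DPA\subsetneq\HD[\DPA]\subsetneq\HD[\TIME(n^2)]\subsetneq\HD[\TIME(n^3)]\subsetneq\cdots\subsetneq\HD[\mathrm P]\\
\subsetneq\HD[\mathrm{EXP}]\subsetneq\HD[\emptyset]\subsetneq\HD[\emptyset']=\HD\subsetneq\PA.
\end{multline*}
\end{theorem}

\begin{proof}
The first and the last separation are those of Erlich et al.~\cite[Theorem~1 and Example~4]{EGGJLZ}. By Lemma~\ref{lem:upper}, we have $\HD[\DPA]\subseteq\HD[\TIME(n)]$. The separations up to $\HD[\emptyset]$ then follow from Theorem~\ref{thm:time}, applied to the pairs $(n^k,n^{k+1})$, $(2^n,3^n)$, and $(2^{2^n},2^{3^n})$. The remaining separation and the equality follow from Theorem~\ref{thm:oracle}.
\end{proof}

\subsection{History-determinism vs.\ Deterministic One-way Machines}

A \emph{summary} for a language~$L$ is a function~$h$ on words such that $h(u)=h(v)$ implies $u^{-1}L=v^{-1}L$. If a deterministic machine with one-way input decides $L$, then its configuration after reading $u$ is a computable summary. An HDPA also yields a summary: the last configuration of $r^*(u)$, with one special value for the words~$u$ with $u^{-1}L=\emptyset$. In dimension~$d$, it takes $O(n^d)$ values on words of length~$n$. Computable summaries can be exponentially worse.

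\begin{theorem}\label{thm:stream}
There is an HDPA of dimension three whose language has the following property. For every computable summary~$h$, there is an $N$ such that $h$ is injective on $\lc^N\{0,1\}^m$ for every $m$. In particular, $h$ takes at least $2^{n-N}$ values on words of length~$n\geq N$.
\end{theorem}

\begin{proof}
View $\varphi_e$ as a partial function on $\{\lc,0,1\}^*$. On input~$e$, search for distinct $x,x'\in\{0,1\}^*$ of the same length such that $\varphi_e(\lc^{2^e}x)$ and $\varphi_e(\lc^{2^e}x')$ are defined and equal. If the search succeeds, let $\psi(e)$ be a position at which $x$ and $x'$ differ. The graph~$R$ of $\psi$ is c.e.\ and has width one, so $(\aut_R,C_R)$ is an HDPA.

Let $\varphi_e$ be the restriction of a computable summary for $L_R$, and let $N=2^e$. If the search succeeded on $e$, then an $N$-certificate for $\psi(e)$ would distinguish $\lc^Nx$ from $\lc^Nx'$, although they have the same summary. So there are no such $x$ and $x'$.
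\end{proof}

\section{Resolvers for a Fixed Automaton}

So far, we were free to choose the automaton for a language. We now fix the automaton and ask when it has a DPA-implementable resolver. We begin with two cases in which no hypothesis on the one-token game is needed.

\begin{theorem}\label{thm:positive}
Every HDPA of dimension one or of bounded ambiguity has a DPA-implementable resolver.
\end{theorem}

\begin{proof}
We may assume that the automaton is complete. A \emph{strategy}~$f$ assigns to each configuration~$\kappa$ and letter~$a$ an $a$-transition available at $\kappa$. It suffices to find a Presburger definable strategy whose run on every word of $L(\aut,C)$ is accepting. Indeed, a DPA can read a run, add up its vectors, and check that it ends in a given state~$q$ with a sum~$\vec v$ satisfying $f((q,\vec v),a)=\delta$. As DPA are closed under union~\cite{KR03}, the resulting resolver is DPA-implementable.

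Call $\kappa$ \emph{good} if the automaton started in $\kappa$ has a resolver. For every good $\kappa$ and letter~$a$, there is an $a$-transition~$\delta^*$ such that
\begin{equation}\label{eq:good}
\kappa\delta^*\text{ is good}\quad\text{and}\quad L(\kappa\delta^*)=a^{-1}L(\kappa).
\end{equation}
If $a^{-1}L(\kappa)$ is empty, then any $a$-transition will do. Otherwise, take the first choice of the resolver.

\smallskip
\textbf{Dimension one.} Here, $C$ is periodic above some threshold. Call two configurations equivalent if they have the same state and their counters are equal, or both above the threshold and congruent modulo the period. There are finitely many classes, all definable, and equivalent configurations have the same accepting runs. So we can choose $\delta^*$ depending only on the letter and the class of $\kappa$, and choose arbitrarily for classes that are not good. After reading $u$, this strategy reaches a configuration with language $u^{-1}L(\aut,C)$, which is accepting if $u\in L(\aut,C)$.

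\smallskip
\textbf{Bounded ambiguity.} Let every word have at most $k$ accepting runs. The \emph{rank} of $\kappa$ is the largest $j\leq k$ such that some word has at least $j$ accepting runs from $\kappa$. Transitions never increase the rank. The rank is definable: apply Parikh's theorem to the product of $j$ copies of $\aut$ reading the same word, with a finite control that records which pairs of copies have used different transitions.

Let $\kappa$ be good, reachable from the initial configuration, and of rank~$j\geq1$, and let $\delta^*$ satisfy~\eqref{eq:good}. Then
\begin{equation}\label{eq:rank}
\text{every $a$-transition $\delta\neq\delta^*$ lowers the rank of $\kappa$.}
\end{equation}
Otherwise, some word~$w$ has $j$ accepting runs from $\kappa\delta$. By~\eqref{eq:good}, it also has one from $\kappa\delta^*$, so $aw$ has $j+1$ accepting runs from $\kappa$. As $\kappa$ is reachable, we have $j+1\leq k$, contradicting the definition of $j$.

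We order the transitions and define $f$ by induction on the rank. A run is \emph{admissible} if each of its rank-lowering transitions is the one prescribed by $f$. Let $\kappa$ have rank~$j$ and assume that $f$ is defined for smaller ranks, so that admissibility is defined for runs starting there. A rank-lowering $a$-transition~$\delta$ is \emph{safe} at $\kappa$ if every admissible run from $\kappa\delta$ on a word of $a^{-1}L(\kappa)$ is accepting. We let $f(\kappa,a)$ be the first $a$-transition that preserves the rank. If there is none, it is the first safe one. If there is no safe one either, it is the first $a$-transition.

To see that $f$ is definable, it is enough to define safety for rank~$j$, given a definition of $f$ for smaller ranks. The transition~$\delta$ is unsafe if and only if there are two runs on the same word: an admissible rejecting run from $\kappa\delta$, and an accepting run from $\kappa\delta'$ for some $a$-transition~$\delta'$. The first run lowers the rank at most $k$ times. Cut both runs before and after these positions, and quantify existentially over the boundedly many configurations at the cuts. The formula checks each pair of transitions at these positions directly, comparing the first with $f$. For each remaining piece, it states that the pair of end configurations is reachable from the pair of start configurations on a common word, which is definable by Parikh's theorem. It also states that the first run has the same rank at both ends of the piece. As ranks never increase, this is equivalent to the piece containing no rank-lowering transition. So safety is definable.

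Finally, we claim that for every good reachable $\kappa$, every admissible run from $\kappa$ on a word of $L(\kappa)$ is accepting. We use induction on the rank and, within a rank, on the length of the word. The claim holds for the empty word. Let the word be $aw\in L(\kappa)$, so the rank is positive. Let $\delta$ be the first transition of the run, and let $\delta^*$ satisfy~\eqref{eq:good}.
\begin{itemize}
\item If $\delta$ preserves the rank, then $\delta=\delta^*$ by~\eqref{eq:rank}, and the induction hypothesis applies to $\kappa\delta^*$ and $w$.
\item Otherwise, $\delta=f(\kappa,a)$ by admissibility, so no $a$-transition preserves the rank. In particular, $\kappa\delta^*$ has smaller rank, and $\delta^*$ is safe by~\eqref{eq:good} and the induction hypothesis. Hence, $f$ has chosen a safe transition, and the remainder of the run is accepting.
\end{itemize}
The initial configuration is good and the runs of $f$ are admissible, which completes the proof.
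\end{proof}

In dimension two and with linear ambiguity, resolvers are already as hard as Lemma~\ref{lem:upper} allows.

\begin{theorem}\label{thm:negative}
There is an HDPA of dimension two and linear ambiguity that accepts a regular language and has a $Y$-computable resolver if and only if $Y$ is Peano-complete.
\end{theorem}

\begin{proof}
Take a program with locations $h_0,h_1$ that, started with $n$ in its first counter and arbitrary values in the others, can reach $h_\beta$ if and only if $\varphi_n(n)=\beta$. The automaton deterministically reads $\lc^N$ with $N\geq1$, adding $(1,1)$ for each letter. It then reads a new letter~$\#$ with vector~$\vec 0$ and moves to $\ell_0$ in one of two copies $M_0,M_1$ of the monitor. The states before $\#$ reject, and so does $h_\beta$ in $M_\beta$. All other states except the error states accept unconditionally. Lemma~\ref{lem:states} applies as before.

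By Lemma~\ref{lem:error}, the word $\lc^N\#z$ has at most $2(|z|+1)$ runs. It is accepted through $M_\beta$ unless $z$ is the code of a computation from $N$ to $h_\beta$, in which case it is not. For every $N$, there is a $\beta\in\{0,1\}$ for which no such computation exists. Choosing this $\beta$ and entering an error state at the first violated guard accepts every continuation in $\Gamma^*$. So the automaton is an HDPA with language $\lc^+\#\Gamma^*$.

Given any resolver, let $g(n)$ be the index of the copy it chooses on $\lc^{2^n}\#$. If $g(n)=\varphi_n(n)$, then it fails on the code of a computation reaching $h_{g(n)}$. So $g$ is diagonally noncomputable. The claim now follows from Proposition~\ref{prop:peano} and Lemma~\ref{lem:upper}.
\end{proof}

Erlich et al.\ show that an HDPA has a DPA-implementable resolver if the winning region in its one-token game is semilinear~\cite[Lemma~5 and Theorem~10]{EGGJLZ}. Hence, this region is not semilinear for the completion of the automaton of Theorem~\ref{thm:negative}.

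We saw in Lemma~\ref{lem:upper} that the resolvers of an HDPA are the infinite paths of a computable tree. Our last result is a converse, so there is no further restriction on their Turing degrees. It uses the idea of hiding the input letters from~\cite[Theorem~9]{EGGJLZ}.

\begin{theorem}\label{thm:trees}
For every infinite computable tree~$T$ over a finite alphabet, there is an HDPA of dimension two over the alphabet~$\{\#\}$ whose resolvers are in a bijection with the infinite paths of $T$ that preserves Turing degrees.
\end{theorem}

\begin{proof}
Take a program that starts with empty counters and repeats the following: it chooses a symbol, appends it to a stored string, deterministically checks whether the string is in $T$, and blocks if it is not. The infinite paths of $T$ correspond to its infinite computations, and these to the infinite words all of whose prefixes are $1$-legal. Both correspondences are computable in both directions.

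The states of the automaton are the transitions of the monitor and a fresh initial state, which accepts unconditionally. On reading $\#$, it moves from a transition~$\eta$ to any transition~$\eta'$ that starts where $\eta$ ends, and adds the vector~$\vec u_{\eta'}$ of $\eta'$. From the initial state, it moves in the same way to any transition starting in $\ell_0$. The semilinear set of $\eta$ contains $\vec v$ if and only if $(1,1)+\vec v-\vec u_\eta$ satisfies the guard of $\eta$. No two consecutive transitions have vector~$\vec0$, so Lemma~\ref{lem:states} applies.

The infinite runs all of whose prefixes are accepting are thus the infinite paths of the monitor from $(1,1)$ that violate no guard. There is one by König's lemma, so the language is $\#^*$. Therefore, these runs are exactly the resolvers.
\end{proof}

\section{Conclusion}

We have shown that the expressiveness of history-deterministic Parikh automata depends on the resources of their resolvers. Between DPA and HDPA lie strict time and space hierarchies and a copy of the c.e.\ Turing degrees, and exactly the Peano-complete oracles give the whole class. DPA-implementable resolvers do not suffice, even up to language equivalence, although they do in dimension one and under bounded ambiguity.

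Three questions remain open. First, dimension two is optimal for Theorem~\ref{thm:negative}, but our new separations of language classes use dimension three. We do not know whether every HDPA of dimension two is equivalent to some HDPA with a computable resolver. Secondly, Theorems~\ref{thm:positive} and~\ref{thm:negative} do not cover ambiguity that is unbounded but sublinear. Finally, we have characterized the inclusion $\HD[X]\subseteq\HD[Y]$ for c.e.\ $X$ and arbitrary $Y$, but not for arbitrary $X$.

\end{document}
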